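\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\DeclareMathOperator*{\slim}{s-lim}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\vH}{\mathcal{H}}
\newcommand{\vG}{\mathcal{G}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\vE}{\mathcal{E}}
\newcommand{\inp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

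\title[Completeness for Riemannian Laplacians]{A short proof of asymptotic completeness for Riemannian Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito and Skibsted on existence and
completeness of the wave operator on a manifold with expanding ends, under
their original hypotheses. A Dirichlet condition and a repulsive short-range
potential turn the Laplacian into a model whose pseudoconformal energy is
monotone without error terms. For this model existence and completeness both
follow from the Cauchy--Schwarz inequality. One Kato smoothness estimate
transfers the result to the given operator. No velocity bounds, phase space
estimates or time-dependent localization operators are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

In this paper we reprove the main theorem of Ito and Skibsted
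\cite[Theorem 1.5]{IS1}. That theorem compares the Schr\"odinger evolution on a
manifold with ends to an explicit geodesic dilation, of a type going back to
Yafaev \cite{Y}. Unlike the results for conic or polynomially growing ends in
\cite{IN,It}, it assumes no asymptotic form of the metric. The proof in
\cite{IS1} constructs two families of time-dependent localization operators. It
verifies their properties by maximal and minimal velocity bounds and a phase
space propagation estimate. The same authors later treated long-range
perturbations and hyperbolic ends \cite{IS4} by means of their stationary theory
\cite{IS3}. That route requires either faster expansion and decay or bounds on
further derivatives of the metric. We know of no other earlier proof under the
hypotheses of \cite{IS1}.

Our proof has two steps. We first cut away the compact part of the manifold by a
Dirichlet condition and add a repulsive potential. The resulting model obeys an
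exact monotonicity law, which gives existence and completeness together and at
all energies. The model differs from the given operator only by short-range
terms, and in the second step these are removed by a smoothness estimate.

Let $(M,g)$ be a connected, complete, non-compact Riemannian manifold of
dimension $d\ge2$. On $\vH=L^2(M)$ consider
\[
H=H_0+V,\qquad H_0=-\tfrac12\triangle .
\]
The following four conditions are those of \cite{IS1}.

\begin{cond}\label{cond:end}
There is a relatively compact open set $O\subset M$ with smooth boundary $S$
such that the exponential map takes the outward normal vectors of $S$
diffeomorphically onto $E=M\setminus\overline O$.
\end{cond}

Let $r$ be the distance to $S$ on $E$, extended smoothly to $M$ so that
$-1\le r<0$ and $|\nabla r|\le1$ on $O$. The sets $\{r\le R\}$ are compact. We
write $\inp r=(1+r^2)^{1/2}$.

\begin{cond}\label{cond:conv}
For some $\delta\in(0,1]$ and $r_0\ge0$ we have $\nabla^2r^2\ge(1+\delta)g$ on
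$\{r\ge r_0\}$.
\end{cond}

\begin{cond}\label{cond:mean}
For some $\kappa\in(0,1/2)$ we have
$|\d\triangle r^2|\le C\inp r^{-1/2-\kappa}$.
\end{cond}

\begin{cond}\label{cond:pot}
The potential $V$ is real and measurable, and $|V|\le C\inp r^{-1-\eta}$ for
some $\eta\in(0,1]$.
\end{cond}

The comparison dynamics is
\[
U(t)=\e^{\i r^2/2t}\,\e^{-\i\frac{\ln t}{2}A},\quad t>0;\qquad
A=\i[H_0,r^2]=-\i\big(\nabla r^2\cdot\nabla+\tfrac12\triangle r^2\big).
\]
Here $A$ generates the unitary group induced by the flow of $\nabla r^2$. This
flow preserves $E$ and $O$, so $U(t)$ is unitary on $\vH$ and on
$\vH_\aux=L^2(E)$. Let $P_\aux$ and $P_\rc$ be the orthogonal projections onto
$\vH_\aux$ and onto the continuous subspace $\vH_\rc(H)$. We write $\chi_I$ for
the characteristic function of $I\subseteq\R$.

\begin{thm}[Ito--Skibsted]\label{thm:main}
Under Conditions \ref{cond:end}--\ref{cond:pot} the limits
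\[
\Omega_+=\slim_{t\to+\infty}\e^{\i tH}U(t)P_\aux,\qquad
\widetilde\Omega_+=\slim_{t\to+\infty}U(t)^*\e^{-\i tH}P_\rc
\]
exist, and
\[
\widetilde\Omega_+=\Omega_+^*,\qquad \Omega_+^*\Omega_+=P_\aux,\qquad
\Omega_+\Omega_+^*=P_\rc .
\]
Moreover $\vH_\rc(H)=\chi_{(0,\infty)}(H)\vH$.
\end{thm}

As in \cite{IS1} the theorem determines the continuous spectrum.

\begin{corollary}[Spectrum]\label{cor:spec}
The part of $H$ in $\vH_\rc(H)$ is unitarily equivalent to multiplication by
$r^2/2$ on $\vH_\aux$. It is therefore absolutely continuous, with spectrum
$[0,\infty)$.
\end{corollary}

\begin{remarks}
\begin{enumerate}[1),leftmargin=*]
\item The pseudoconformal law is due to Ginibre and Velo \cite{GV}. The idea of
deriving strong $L^2$-convergence from it, by testing the equation against the
solution itself, is due to Tsutsumi and Yajima \cite{TY}, who used it for the
nonlinear Schr\"odinger equation. Lemma \ref{lem:abstract} is an abstract linear
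version of their argument. Decay of the same energy, for geodesics and for
suitably localized states, is also the central point of \cite{IS1}. What we add
is the model of Section \ref{sec:geom}, for which this decay needs no
localization.

\item The transfer in Section \ref{sec:red} is the method of Kato and Lavine
\cite{Ka2,La}. The smoothness estimate rests on a weighted form of Mourre's
inequality \cite{Mo}, in the spirit of Gol\'enia--Jecko \cite{GJ} and G\'erard
\cite{Ge}. We prove both directly. The only analytic tools quoted for the
scattering statements are essential self-adjointness of $H_0$ on
$C_\rc^\infty(M)$, Rellich's compactness theorem, and Weyl's theorem on the
essential spectrum.

\item The last assertion of Theorem \ref{thm:main} amounts to absence of
positive eigenvalues, which \cite{IS1} takes from the companion paper
\cite{IS2}. Our proof of the other assertions does not use it. To be
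self-contained we prove it in Subsection \ref{subsec:eigen}, by Kato's method
\cite{Ka1}.
\end{enumerate}
\end{remarks}

\section{Geometric considerations}\label{sec:geom}

Inner products and sesquilinear forms are antilinear in the first entry, and
$\beta[u]=\beta(u,u)$. Fix
\[
0<\epsilon<\min(\delta,2\kappa,\eta),\qquad
\nu=\tfrac12\big(\min(2\kappa,\eta)-\epsilon\big),\qquad a=r_0+1 .
\]

\subsection{Monotonicity of the angular form}

In geodesic coordinates $E=\R_+\times S$ and $g=\d r^2+g_r$. The volume element
is $\rho\,\d r\,\d\sigma$, where $\d\sigma$ is the measure of $S$ and
$\partial_r\ln\rho=\triangle r$. Integrating Condition \ref{cond:mean} along
radial geodesics gives $\triangle r^2=O(r^{1/2-\kappa})$. Since
$\triangle r^2=2+2r\triangle r$ on $E$, it follows that
\begin{equation}\label{eq:mean}
|\triangle r|\le C_0r^{-1/2-\kappa},\qquad
|\d\triangle r|\le C_0r^{-3/2-\kappa}\qquad\text{for }r\ge a .
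\end{equation}
On vectors tangent to $S_r=\{r\}\times S$ the Hessian $\nabla^2r^2$ equals
$r\,\partial_rg_r$. By Condition \ref{cond:conv} the dual norm $|\cdot|_r$ of
$g_r$ therefore satisfies, for each fixed covector $\xi$ on $S$,
\begin{equation}\label{eq:dual}
r\,\partial_r|\xi|_r^2\le-(1+\delta)|\xi|_r^2\qquad\text{for }r\ge a .
\end{equation}

We identify $\vH_\aux$ with $L^2(\R_+;\vG)$, $\vG=L^2(S,\d\sigma)$, through
multiplication by $\rho^{1/2}$. Thus $\psi(r)\in\vG$ denotes the restriction of
$\rho^{1/2}\psi$ to $S_r$. Its $r$-derivative $\psi'$ corresponds to the function
$(\partial_r+\frac12\triangle r)\psi$ on $E$. The symbol $\nabla\psi$ always
means the gradient of the original function on $M$. On $\vH_\aux$ we then have
$A\psi=-\i(2r\psi'+\psi)$, and hence
\[
U(t)=\e^{\i r^2/2t}D_t,\qquad
(D_tu)(r)=\big(\e^{-\i\frac{\ln t}2A}u\big)(r)=t^{-1/2}u(r/t).
\]
The angular part of $H_0$ becomes the following form on $W^{1,2}(S)\subset\vG$:
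\[
\ell_r[v]=\tfrac12\int_S|\xi_r|_r^2\,\d\sigma,\qquad
\xi_r=\d_Sv-\tfrac12v\,\d_S\ln\rho(r,\cdot).
\]

\begin{lemma}\label{lem:mono}
For a suitable constant $b>0$ the forms
$q_r[v]=\ell_r[v]+br^{-1-2\kappa}\|v\|_\vG^2$ satisfy
\begin{equation}\label{eq:mono}
r\,q_r'[v]\le-(1+\epsilon)\,q_r[v]\qquad\text{for }r\ge a,
\end{equation}
where $q_r'[v]$ is the $r$-derivative with $v$ fixed.
\end{lemma}

\begin{proof}
We have $\partial_r\xi_r=-\frac12v\,\d_S\triangle r$. By \eqref{eq:mean} and
\eqref{eq:dual},
\begin{align*}
r\,\partial_r\big(|\xi_r|_r^2\big)
&\le-(1+\delta)|\xi_r|_r^2+C_0r^{-1/2-\kappa}|v|\,|\xi_r|_r\\
&\le-(1+\epsilon)|\xi_r|_r^2+\frac{C_0^2}{4(\delta-\epsilon)}\,r^{-1-2\kappa}|v|^2 .
\end{align*}
Integrating over $S$ we obtain
\[
rq_r'[v]+(1+\epsilon)q_r[v]\le
\Big(\frac{C_0^2}{8(\delta-\epsilon)}-(2\kappa-\epsilon)b\Big)
r^{-1-2\kappa}\|v\|_\vG^2 .
\]
The right-hand side is non-positive for large $b$.
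\end{proof}

We also record a lower bound. Since
\[
\tfrac12\|\nabla\psi\|^2_{L^2(S_r)}
=\tfrac12\big\|\psi'(r)-\tfrac12(\triangle r)\psi(r)\big\|_\vG^2+\ell_r[\psi(r)],
\]
it follows from \eqref{eq:mean} that for $r\ge a$
\begin{equation}\label{eq:lower}
\tfrac12\|\psi'(r)\|_\vG^2+q_r[\psi(r)]\ge
\tfrac14\|\nabla\psi\|^2_{L^2(S_r)}-Cr^{-1}\|\psi(r)\|_\vG^2 .
\end{equation}

\subsection{A repulsive model}

Let $X=\{r>a\}$ and $\vH_1=L^2(X)\subset\vH_\aux$. Let $H_1$ be the Dirichlet
realization in $\vH_1$ of
\[
-\tfrac12\triangle+V_1,\qquad
V_1=br^{-1-2\kappa}-\tfrac18(\triangle r)^2-\tfrac14\partial_r\triangle r .
\]
Conjugation by $\rho^{1/2}$ turns the radial part
$-\frac12\rho^{-1}\partial_r\rho\,\partial_r$ of $H_0$ into
$-\frac12\partial_r^2+\frac18(\triangle r)^2+\frac14\partial_r\triangle r$. Hence,
with $Q(r)$ the operator in $\vG$ associated with $q_r$,
\begin{equation}\label{eq:H1}
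H_1\psi=-\tfrac12\psi''+Q(r)\psi .
\end{equation}
The form of $H_1$ has domain $W^{1,2}_0(X)$, and on the core $C_\rc^\infty(X)$ it
is given by
\[
h[\psi]=\int_a^\infty\Big(\tfrac12\|\psi'(r)\|_\vG^2+q_r[\psi(r)]\Big)\,\d r\ge0 .
\]
The potential $V_1$ is smooth, and by \eqref{eq:mean} and Condition
\ref{cond:pot}
\begin{equation}\label{eq:short}
|V|+|V_1|\le C\inp r^{-1-\epsilon-2\nu}\qquad\text{on }X.
\end{equation}

From now on $L=-\frac12\triangle+V_L$ denotes either $H$ on $N=M$ or $H_1$ on
$N=X$. In both cases
$\vD(L)=\{\psi\in W^{1,2}_0(N):\triangle\psi\in L^2(N)\}$. If $\omega>0$ is a
bounded Lipschitz function with $|\nabla\omega|\le k\omega$, then
\begin{equation}\label{eq:ell}
\|\omega\nabla\psi\|^2\le C_k\|\omega\psi\|\big(\|\omega\psi\|+\|\omega L\psi\|\big)
\qquad\text{for }\psi\in\vD(L),
\end{equation}
where $C_k$ depends on $\omega$ only through $k$. Indeed
\[
\tfrac12\|\omega\nabla\psi\|^2=\Re\inp{\omega^2\psi,(L-V_L)\psi}
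-\Re\inp{\psi\nabla\omega,\omega\nabla\psi},
\]
and the last term is at most
$\frac14\|\omega\nabla\psi\|^2+k^2\|\omega\psi\|^2$ in absolute value.

Finally we put $w=\inp r^{-(1+\epsilon)/2}$, and we fix a smooth non-decreasing
function $J=J(r)$ with $J=0$ for $r\le a+1$ and $J=1$ for $r\ge a+2$.

\section{Reduction of the proof of Theorem \ref{thm:main}}\label{sec:red}

The theorem follows from three lemmas, which are proved in Section
\ref{sec:ver}.

\begin{lemma}\label{lem:model}
The limit $\Gamma=\slim_{t\to+\infty}U(t)^*\e^{-\i tH_1}$ exists on $\vH_1$ and
is a unitary map of $\vH_1$ onto $\vH_\aux$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Suppose $\lambda>0$ is not an eigenvalue of $L$. Then there are an open interval
$I\ni\lambda$ and $C>0$ such that
\begin{equation}\label{eq:smooth}
\int_0^\infty\|w\,\e^{-\i tL}\psi\|^2\,\d t\le C\|\psi\|^2
\qquad\text{for all }\psi\in\Ran\chi_I(L).
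\end{equation}
\end{lemma}

\begin{lemma}\label{lem:eigen}
The operator $H$ has no positive eigenvalues.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $U(t)u\to0$ weakly for $u\in\vH_\aux$, Lemma \ref{lem:model} shows that
$H_1$ has no eigenvalues. Thus $\vH_\rc(H_1)=\vH_1$. Let $(L,\hat L)$ be either
$(H,H_1)$ or $(H_1,H)$. We claim that for every $\psi\in\vH_\rc(L)$ there is
$\hat\psi\in\vH_\rc(\hat L)$ with
\begin{equation}\label{eq:claim}
\|\e^{-\i tL}\psi-\e^{-\i t\hat L}\hat\psi\|_\vH\to0\qquad\text{as }t\to\infty .
\end{equation}
The vectors $\psi$ having this property form a closed subspace.

Call a bounded open interval $I$ \emph{good} if \eqref{eq:smooth} holds for both
$H$ and $H_1$. A good interval contains no eigenvalue of either operator. By
Lemma \ref{lem:smooth} the good intervals cover $(0,\infty)$ up to a countable
set. The negative spectrum of $H$ is discrete, since $V$ is $H_0$-compact, and
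$H_1\ge0$. So it suffices to prove \eqref{eq:claim} when $\psi=f(L)\psi$ for a
real $f\in C_\rc^\infty(I)$ with $I$ good.

Multiplication by $J$ maps $\vD(L)$ into $\vD(\hat L)$, and
\[
T:=\hat LJ-JL=J(V_{\hat L}-V_L)-\nabla J\cdot\nabla-\tfrac12\triangle J .
\]
Put $\psi_t=\e^{-\i tL}\psi$. By \eqref{eq:short} and \eqref{eq:ell},
\[
\zeta(t):=\|w^{-1}T\psi_t\|\le C\big(\|w\psi_t\|+\|wL\psi_t\|\big).
\]
Applying \eqref{eq:smooth} to $\psi$ and to $L\psi$ we get $\zeta\in L^2(\R_+)$.
Let $Z(t)=\e^{\i t\hat L}J\e^{-\i tL}$, so that
$\frac{\d}{\d t}Z(t)\psi=\i\e^{\i t\hat L}T\psi_t$. For any unit vector $\phi$ and
$0\le t\le t'$, the bound \eqref{eq:smooth} for $\hat L$ gives
\[
\big|\inp{\phi,f(\hat L)(Z(t')-Z(t))\psi}\big|
\le\int_t^{t'}\|w\,\e^{-\i s\hat L}f(\hat L)\phi\|\,\zeta(s)\,\d s
\le C\|\zeta\|_{L^2(t,\infty)} .
\]
Hence $f(\hat L)Z(t)\psi$ converges to some $\hat\psi\in\vH_\rc(\hat L)$. Next,
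for fixed $s\in\R$ and $t\to\infty$,
\[
\|\e^{-\i s\hat L}Z(t)\psi-Z(t)\e^{-\i sL}\psi\|=\|(Z(t)-Z(t+s))\psi\|
\le\Big|\int_t^{t+s}\zeta\,\Big|\to0 .
\]
By Fourier inversion and dominated convergence,
$f(\hat L)Z(t)\psi-Z(t)f(L)\psi\to0$. Thus $Z(t)\psi\to\hat\psi$. Finally
$\|w\psi_t\|^2$ is integrable and has a bounded derivative, so it tends to zero.
Therefore $(1-J)\psi_t\to0$, and \eqref{eq:claim} follows.

Combine the two cases of \eqref{eq:claim} with Lemma \ref{lem:model}. We see that
the relation
\[
\lim_{t\to\infty}\|\e^{-\i tH}\psi-U(t)u\|=0
\]
assigns to every $\psi\in\vH_\rc(H)$ some $u\in\vH_\aux$, and to every
$u\in\vH_\aux$ some $\psi\in\vH_\rc(H)$. The relation is linear and forces
$\|u\|=\|\psi\|$. It says precisely that $\Omega_+u=\psi$ and
$\widetilde\Omega_+\psi=u$. Thus both limits exist, and they restrict to mutually
inverse unitary maps between $\vH_\aux$ and $\vH_\rc(H)$. They vanish on the
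respective orthogonal complements, and the three identities follow.

The last assertion follows from Lemma \ref{lem:eigen} and the discreteness of the
negative spectrum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
On $\vH_\aux$ we have, strongly as $t\to\infty$,
\[
U(t)^*U(t+s)=\e^{-\i\frac{st}{t+s}\frac{r^2}{2}}D_{1+s/t}\to\e^{-\i sr^2/2}.
\]
Hence $\e^{-\i sH}\Omega_+=\Omega_+\e^{-\i sr^2/2}$ for all $s\in\R$.
\end{proof}

\section{Verification of the lemmas}\label{sec:ver}

\subsection{Evolution under decreasing forms}

\begin{lemma}\label{lem:abstract}
Let $t_0>0$, and let $\beta_t$, $t\ge t_0$, be non-negative quadratic forms in a
Hilbert space such that for $t_0\le s\le t$
\begin{equation}\label{eq:forms}
\vD(\beta_s)\subseteq\vD(\beta_t),\qquad
t^{1+\epsilon}\beta_t\le s^{1+\epsilon}\beta_s\quad\text{on }\vD(\beta_s).
\end{equation}
Suppose $v$ is continuously differentiable on $[t_0,\infty)$, that
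$v(t)\in\vD(\beta_t)$, and that
\begin{equation}\label{eq:evol}
\inp{\phi,\i\dot v(t)}=\beta_t(\phi,v(t))\qquad\text{for all }\phi\in\vD(\beta_t).
\end{equation}
Then for $t_0\le s\le t$
\begin{equation}\label{eq:cauchy}
\|v(t)-v(s)\|^2\le\tfrac2\epsilon\,s^{-\epsilon}\,t_0^{1+\epsilon}\beta_{t_0}[v(t_0)].
\end{equation}
\end{lemma}

\begin{proof}
The function
$\vE(t)=t^{1+\epsilon}\beta_t[v(t)]=t^{1+\epsilon}\inp{v(t),\i\dot v(t)}$ is
continuous. For $t>s$ the inequality $\beta_t[v(t)-v(s)]\ge0$ and
\eqref{eq:evol} give
\[
\beta_t[v(t)]\le\beta_t[v(s)]+2\Re\inp{v(t)-v(s),\i\dot v(t)} .
\]
The last term is $o(t-s)$ as $t\downarrow s$, because
$\Re\inp{\dot v(s),\i\dot v(s)}=0$. By \eqref{eq:forms} we get
$\vE(t)\le\vE(s)+o(t-s)$. A continuous function with non-positive upper right
derivative is non-increasing, so $\vE$ is non-increasing.

Now use \eqref{eq:evol}, the Cauchy--Schwarz inequality and \eqref{eq:forms}:
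\begin{align*}
\tfrac{\d}{\d t}\|v(t)-v(s)\|^2&=-2\Im\beta_t(v(s),v(t))\\
&\le2\beta_t[v(s)]^{1/2}\beta_t[v(t)]^{1/2}\le2t^{-1-\epsilon}\vE(t_0).
\end{align*}
Integration from $s$ to $t$ yields \eqref{eq:cauchy}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:model}}

Define closed forms in $\vH_\aux$ by $\beta_t[u]=h[D_tu]$ on
$D_t^{-1}W^{1,2}_0(X)$. On the core $C_\rc^\infty(\{r>a/t\})$,
\[
\beta_t[u]=\int_{a/t}^\infty
\Big(\frac1{2t^2}\|u'(r)\|_\vG^2+q_{tr}[u(r)]\Big)\,\d r .
\]
By \eqref{eq:mono} the forms $r^{1+\epsilon}q_r$ are non-increasing for $r\ge a$.
Since also $\epsilon<1$, we obtain \eqref{eq:forms}, first on the cores and then
by closure.

For $t_0>0$ and $\psi\in C_\rc^\infty(X)$ put
\[
\psi_t=\e^{-\i(t-t_0)H_1}\psi,\qquad v(t)=U(t)^*\psi_t .
\]

\smallskip\noindent\textit{Step 1.}
We check that $v$ satisfies the hypotheses of Lemma \ref{lem:abstract}. For this
we need the routine fact (cf.\ \cite{RaS}) that $r^k\psi_t$ and
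$r^k\nabla\psi_t$ are continuous in $t$ with values in $L^2$, for every integer
$k\ge0$. Let $\varrho=\min(r,R)$ with $R\ge a$. Then
\[
\Big|\tfrac{\d}{\d t}\|\varrho^k\psi_t\|^2\Big|
=\big|\Im\inp{\psi_t\nabla\varrho^{2k},\nabla\psi_t}\big|
\le2k\|\varrho^k\psi_t\|\,\|\varrho^{k-1}\nabla\psi_t\| .
\]
Suppose $\|r^{k-1}\psi_t\|$ is locally bounded in $t$ for every
$\psi\in C_\rc^\infty(X)$. Then so is $\|r^{k-1}H_1\psi_t\|$, since $H_1$
preserves $C_\rc^\infty(X)$. By \eqref{eq:ell} and the last display,
$\|\varrho^{k-1}\nabla\psi_t\|$ and $\|\varrho^k\psi_t\|$ are locally bounded,
uniformly in $R$. Letting $R\to\infty$ and using induction, we find that all the
weighted norms are locally bounded. Continuity follows from the case $k=0$ and the
inequality $\|r^k\phi\|^2\le\|r^{2k}\phi\|\,\|\phi\|$.

Consequently $\Phi_t=\e^{-\i r^2/2t}\psi_t$ belongs to $\vD(H_1)$, and its
extension by zero belongs to $\vD(A)$. By \eqref{eq:H1},
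\begin{align*}
H_1\Phi_t&=\e^{-\i r^2/2t}\big(H_1-\tfrac1{2t}A+\tfrac{r^2}{2t^2}\big)\psi_t,\\
\tfrac1{2t}A\Phi_t&=\e^{-\i r^2/2t}\big(\tfrac1{2t}A-\tfrac{r^2}{t^2}\big)\psi_t,\\
\i\dot\Phi_t&=\e^{-\i r^2/2t}\big(H_1-\tfrac{r^2}{2t^2}\big)\psi_t .
\end{align*}
All three are continuous in $L^2$, and the third is the sum of the first two.
Hence $v(t)=D_t^{-1}\Phi_t$ is continuously differentiable, with
$\i\dot v(t)=D_t^{-1}H_1D_tv(t)$. This is \eqref{eq:evol}.

\smallskip\noindent\textit{Step 2.}
By \eqref{eq:cauchy}, $v(t)$ converges as $t\to\infty$. Since
$\e^{\i t_0H_1}C_\rc^\infty(X)$ is dense in $\vH_1$, the limit $\Gamma$ exists. It
is an isometry into $\vH_\aux$, so its range is closed.

Let $u\in C_\rc^\infty(E)$. For large $t_0$ we can take
$\psi=U(t_0)u\in C_\rc^\infty(X)$, and then $v(t_0)=u$. Use \eqref{eq:cauchy} with
$s=t_0$ and $t\to\infty$, and then \eqref{eq:forms}:
\[
\|\Gamma\e^{\i t_0H_1}U(t_0)u-u\|^2\le\tfrac2\epsilon\,t_0\,\beta_{t_0}[u]
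=O(t_0^{-\epsilon})\qquad\text{as }t_0\to\infty .
\]
Thus $u\in\Ran\Gamma$, and $\Gamma$ is onto. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}

For integers $n\ge2$ define
\[
w_n=(1+r/n)^{-(1+\epsilon)/2},\qquad
\theta_n(r)=J(r)\int_0^rw_n(s)^2\,\d s,\qquad
\i A_n\psi=\theta_n\psi'+\tfrac12\theta_n'\psi .
\]
Each $w_n$ is comparable to $w$. Each $A_n$ is symmetric and bounded from
$W^{1,2}_0(N)$ to $L^2(N)$. We write the commutator $\i[L,A_n]$ as the form
\[
c_n[\psi]=2\Re\inp{L\psi,\i A_n\psi},\qquad\psi\in\vD(L).
\]
In Steps 1 and 2 all constants are independent of $n$. We have
$|\nabla w_n|+|\triangle w_n|\le Cw_n/n$, since $\nabla r$ and $\triangle r$ are
bounded. For $r\ge a+2$,
\begin{equation}\label{eq:theta}
\theta_n'=w_n^2,\qquad rw_n^2\le\theta_n\le Cr^{1+\epsilon}w_n^2,\qquad
|\theta_n'''|\le Cr^{-2}w_n^2 .
\end{equation}
The bounds on $\theta_n$ follow from
$1\le w_n(s)^2/w_n(r)^2\le\big(\frac{1+r}{1+s}\big)^{1+\epsilon}$ for
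$0\le s\le r$. For $r\le a+2$ the functions $w_n^{-1}$, $\theta_n$, $\theta_n'$
and $\theta_n'''$ are bounded uniformly in $n$. Everywhere
$\theta_n,\theta_n'\ge0$.

\smallskip\noindent\textit{Step 1.}
We show that for $\psi\in\vD(L)$
\begin{equation}\label{eq:comm}
c_n[\psi]\ge\tfrac14\|w_n\nabla\psi\|^2
-C\|\inp r^{-\nu}w_n\psi\|\big(\|w_n\psi\|+\|w_nL\psi\|\big).
\end{equation}
The expression $c_n[\psi]$ involves $\psi$ only on $\{r\ge a+1\}$, so it makes
sense for $\psi\in C_\rc^\infty(M)$ in both cases. For such $\psi$ insert
\eqref{eq:H1} and integrate by parts in $r$, using
$\frac{\d}{\d r}\big(q_r[\psi]\big)=q_r'[\psi]+2\Re q_r(\psi,\psi')$. The result is
\[
c_n[\psi]=\int_{a+1}^\infty\Big(\theta_n'\|\psi'\|_\vG^2-\theta_nq_r'[\psi]
-\tfrac14\theta_n'''\|\psi\|_\vG^2\Big)\d r+2\Re\inp{(V_L-V_1)\psi,\i A_n\psi}.
\]
By \eqref{eq:mono} the first two terms of the integrand are non-negative. For
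$r\ge a+2$ their sum is at least $w_n^2(\|\psi'\|_\vG^2+q_r[\psi])$, by
\eqref{eq:theta}, and to this we apply \eqref{eq:lower}. The remaining terms are
estimated by \eqref{eq:short} and \eqref{eq:theta}. We obtain
\[
c_n[\psi]\ge\tfrac14\int_{r\ge a+2}w_n^2|\nabla\psi|^2
-C\int_{r\ge a+1}\inp r^{-2\nu}w_n^2\big(|\psi|^2+|\nabla\psi|^2\big).
\]
Both sides are continuous in the graph norm of $H_0$, so the inequality extends to
$\vD(H_0)$. It then holds on $\vD(L)$, because every element of $\vD(L)$ agrees
near $\{r\ge a+1\}$ with an element of $\vD(H_0)$. After increasing $C$ we may
take both integrals over all of $N$. Now \eqref{eq:ell} with
$\omega=\inp r^{-\nu}w_n$ gives \eqref{eq:comm}.

\smallskip\noindent\textit{Step 2.}
We show that there is an $n$ such that for all $\psi\in\vD(L)$
\begin{equation}\label{eq:mourre}
\tfrac\lambda4\|w_n\psi\|^2\le c_n[\psi]+n\|w_n(L-\lambda)\psi\|^2 .
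\end{equation}
Otherwise there is, for every $n$, a vector $\psi_n\in\vD(L)$ with
\[
\|w_n\psi_n\|=1,\qquad c_n[\psi_n]+n\mu_n^2<\tfrac\lambda4,\qquad
\text{where }\mu_n=\|w_n(L-\lambda)\psi_n\| .
\]
By \eqref{eq:comm} we have $c_n[\psi_n]\ge-C(1+\mu_n)$, and hence $\mu_n\to0$. By
\eqref{eq:ell} the norms $\|w_n\nabla\psi_n\|$ are bounded. The unit vectors
$\phi_n=w_n\psi_n\in\vD(L)$ therefore satisfy
\[
\|(L-\lambda)\phi_n\|\le\mu_n+C/n,\qquad\|\nabla\phi_n-w_n\nabla\psi_n\|\le C/n .
\]
Any weak limit point of $(\phi_n)$ lies in $\ker(L-\lambda)=\{0\}$, so
$\phi_n\to0$ weakly. As $(\phi_n)$ is bounded in $W^{1,2}_0(N)$, Rellich's theorem
gives $\|\inp r^{-\nu}\phi_n\|\to0$. In particular $V_L\phi_n\to0$, and
\[
\|\nabla\phi_n\|^2=2\inp{\phi_n,(L-V_L)\phi_n}\to2\lambda .
\]
Now \eqref{eq:comm} yields $\liminf c_n[\psi_n]\ge\lambda/2$, a contradiction.

\smallskip\noindent\textit{Step 3.}
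Fix $n$ as in \eqref{eq:mourre}. Let $I=(\lambda-\gamma,\lambda+\gamma)$, where
$\gamma>0$ and $n\gamma^2\le\lambda/8$. For $\tau>0$ let $C_\tau<\infty$ be the
least constant such that
\[
\int_0^\tau\|w_n\e^{-\i tL}\psi\|^2\,\d t\le C_\tau\|\psi\|^2
\qquad\text{for all }\psi\in\Ran\chi_I(L).
\]
For such $\psi$ and $\psi_t=\e^{-\i tL}\psi$ we have
$c_n[\psi_t]=\frac{\d}{\d t}\inp{\psi_t,A_n\psi_t}$. Moreover $(L-\lambda)\psi$
again lies in $\Ran\chi_I(L)$, and its norm is at most $\gamma\|\psi\|$. Applying
\eqref{eq:mourre} to $\psi_t$ and integrating over $[0,\tau]$, we get
\[
\tfrac\lambda4C_\tau\le2\|A_n\chi_I(L)\|+n\gamma^2C_\tau .
\]
Hence $C_\tau\le16\lambda^{-1}\|A_n\chi_I(L)\|$ for all $\tau$, which proves
\eqref{eq:smooth}. \qed

\medskip
This completes the proof of existence and completeness.

\subsection{Proof of Lemma \ref{lem:eigen}}\label{subsec:eigen}

Let $H\psi=\lambda\psi$ with $\lambda>0$ and $\psi\in\vD(H)$. By elliptic
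regularity $\psi\in W^{2,2}_{\mathrm{loc}}(M)$, so the functions $F_k$ below are
locally absolutely continuous in $r$. In this proof norms and inner products are
those of $\vG$. For $r>a$ we have $\psi''=2(Q+V_2-\lambda)\psi$, where
$V_2=V-V_1=o(1/r)$.

For smooth real functions $\varphi(r)$ and $z(r)$ put
\[
u=\e^\varphi\psi,\qquad y=\tfrac12(\varphi'^2-\varphi''),\qquad
F=\tfrac12\|u'\|^2+(\lambda+y-z)\|u\|^2-q_r[u].
\]
Then $u''=2\varphi'u'+2(Q+V_2-\lambda-y)u$. Since $(rq_r)'\le0$ by
\eqref{eq:mono}, differentiation gives
\begin{equation}\label{eq:F}
\begin{split}
(rF)'\ge{}&\big(\tfrac12+2r\varphi'\big)\|u'\|^2
+\big(\lambda+(ry)'-(rz)'\big)\|u\|^2\\
&+2r\Re\inp{u',(V_2-z)u}.
\end{split}
\end{equation}
Let $F_0$ correspond to $\varphi=z=0$. For $k\ge1$ let $F_k$ correspond to
$\varphi'=kr^{-2/5}$ and $z=r^{-3/4}$. In the latter case
$(ry)'=\frac1{10}k^2r^{-4/5}-\frac2{25}kr^{-7/5}\ge0$, and for large $r$ the last
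term of \eqref{eq:F} is at least $-2r^{3/5}\|u'\|^2-2r^{-1/10}\|u\|^2$. Hence there
is $R>a$, independent of $k$, such that $rF_0$ and all the $rF_k$ are
non-decreasing on $[R,\infty)$. Since $\psi\in W^{1,2}(M)$, the function $F_0$ is
integrable there, and so $F_0\le0$ on $[R,\infty)$.

Expanding $u'$ we find
\[
\e^{-2\varphi}F_k=F_0+\tfrac12kr^{-2/5}\big(\|\psi\|^2\big)'
+\big(k^2r^{-4/5}+\tfrac15kr^{-7/5}-r^{-3/4}\big)\|\psi\|^2 .
\]
Suppose $\psi(r_1)\ne0$ for some $r_1\ge R$. Then $F_k(r_1)>0$ for some large $k$,
and thus $F_k>0$ on $[r_1,\infty)$. For this $k$ the last bracket is negative at
large $r$. Hence $\|\psi(r)\|^2$ is eventually strictly increasing, which
contradicts $\psi\in L^2(M)$. So $\psi$ vanishes for $r\ge R$.

Finally we use the Aronszajn--Cordes unique continuation theorem
\cite[Theorem 17.2.6]{Ho}: on a connected Riemannian manifold, a function
$\psi\in W^{2,2}_{\mathrm{loc}}$ which satisfies $|\triangle\psi|\le C|\psi|$ and
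vanishes on a non-empty open set is identically zero. Thus $\psi=0$. \qed

\end{document}
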